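\documentclass[amsmath,amssymb,aps,pre]{revtex4}
\begin{document}
\title{Finite cooperative strings in glassy nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The cooperative-string model relates the glass transition of a nanoparticle to the first passage of random molecular strings through its surface. Existing treatments replace the strings by Brownian paths, although with the polystyrene parameters they contain about three molecules at the bulk transition. Here, we remove this approximation and solve the spherical problem exactly, for freely jointed strings of any length and particles of any radius. We obtain the mobile-layer thickness, the effective glass-transition temperature, and the critical radius for vitrification. We also find a regime that the Brownian theory lacks: above a further critical radius, the mobile layer closes at a temperature higher than the Vogel one. For large particles, this temperature depends only on bulk data. Finally, we prove that the Brownian theory bounds the glass-transition temperature from below for every shape of the free surface, and that complete vitrification persists for stiff and self-avoiding strings.
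\end{abstract}
\maketitle

\section{Introduction}
Thin polymer films~\cite{Keddie1994,Ediger2014} and polymer nanoparticles~\cite{Rharbi2008,Zhang2011,Feng2013} often vitrify below the bulk glass-transition temperature, an effect commonly attributed to a mobile surface layer~\cite{Fakhraai2008,Paeng2011}. In the cooperative-string model of Salez \textit{et al.}~\cite{Salez2015}, this layer arises because the free surface shortens the chains of molecules that must move together. Arutkin \textit{et al.}~\cite{Arutkin2017} applied the model to spheres. They computed the mobile-layer thickness and the effective transition temperature, and found a minimal radius for vitrification. Later, they extended the calculation to freestanding films, cylinders, and several substrates~\cite{Arutkin2020}. To our knowledge, the latter work is the most complete treatment to date.

All three studies take the limit of infinitely many infinitesimal steps. Their authors point out that this is justified only close to kinetic arrest, and express the hope that the conclusions survive for shorter strings~\cite{Arutkin2017,Arutkin2020}. The question matters, since their parameters give a string of $2.9$ molecules at the bulk transition of polystyrene.

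Tools for discrete walks exist in other contexts. Ziff~\cite{Ziff1991}, and then Majumdar, Comtet and Ziff~\cite{Majumdar2006}, treated fixed-length flights \textit{outside} a spherical trap by a reduction to a half-line. They obtained an extrapolation length and a nonzero density at the absorbing surface. Antal and Redner~\cite{Antal2006} solved the escape of a uniform walk from intervals a few steps wide by cutting them into subintervals, and Klinger \textit{et al.}~\cite{Klinger2023} derived asymptotic results for wide intervals. We borrow both the reduction and the cutting.

In this article, we solve the model of Ref.~\cite{Arutkin2017} without the Brownian limit. After recalling its definition, we obtain the full first-passage distribution in a sphere of arbitrary radius, and prove that the glassy region is a concentric core. We then derive bounds for other shapes and for correlated strings. Lastly, we discuss polystyrene. The minimal radius survives, with a smaller value. In contrast, the persistence of a liquid surface down to the Vogel temperature turns out to be, for large particles, a product of the Brownian limit.

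\section{Cooperative-String Model}
We take the following rules from Refs.~\cite{Salez2015,Arutkin2017,Arutkin2020}. At temperature $T$, a bulk rearrangement involves a string of
\begin{equation}
N^*(T)=\frac{T_{\rm c}-T_{\rm V}}{T-T_{\rm V}}
\label{bulk}
\end{equation}
molecules, test molecule included, where $T_{\rm c}$ is the onset temperature and $T_{\rm V}$ the Vogel temperature. In a finite sample, a string stops if it reaches the free surface, which happens after a random number $n_0$ of molecules. The local cooperativity is the average $N_{\rm s}^*=\langle\min(N^*,n_0)\rangle$, and the local relaxation time grows exponentially with it. A point is glassy when $N_{\rm s}^*$ exceeds $N_{\rm g}=N^*(T_{\rm g}^{\rm bulk})$. The effective transition temperature $\mathcal T_{\rm g}$ is reached when half of the volume is glassy.

We describe the string by the positions $\mathbf X_0,\mathbf X_1,\dots$ of its molecules, joined by independent isotropic bonds of length $a$. The sample is a closed region $\Omega$, and $n_0$ is the first index such that $\mathbf X_{n_0}\notin\Omega$. Thus $n_0$ counts the molecules before the exit and, like $N^*$, includes the test molecule. The Brownian paths of Refs.~\cite{Salez2015,Arutkin2017,Arutkin2020} have a variance $\lambda_{\rm V}^2$ per molecule and per coordinate, where $\lambda_{\rm V}$ is a molecular size. We match it by choosing $a=\sqrt3\,\lambda_{\rm V}$, so that no parameter is added. From now on, $a$ is the unit of length.

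Let $q_n$ be the probability that $n_0>n$, set to zero for starting points outside $\Omega$. For any real $N^*$, one has:
\begin{equation}
N_{\rm s}^*=\int_0^{N^*}{\rm d}t\;q_{\lfloor t\rfloor}\ .
\label{ns}
\end{equation}
As $T\to T_{\rm V}$, this increases to $Q=\sum_{n\geq0}q_n=\langle n_0\rangle$. A point therefore vitrifies above $T_{\rm V}$ if and only if $Q>N_{\rm g}$. In that case, since Eq.~(\ref{ns}) is piecewise linear in $N^*$, it does so at:
\begin{equation}
T_{\rm loc}=T_{\rm V}+(T_{\rm c}-T_{\rm V})\left[n+\frac{N_{\rm g}-q_0-\dots-q_{n-1}}{q_n}\right]^{-1},
\label{tloc}
\end{equation}
where $n$ is the smallest integer such that $q_0+\dots+q_n>N_{\rm g}$. The whole problem is thus to find the $q_n$.

\section{Spherical confinement}
Consider a sphere of radius $R$, and a test molecule at a distance $r$ from its center. After one bond, the squared distance is uniformly distributed between $(r-1)^2$ and $(r+1)^2$. Hence, for $r\leq R$:
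\begin{equation}
q_{n+1}=\mathcal Mq_n\ ,\qquad \mathcal MF(r)=\frac1{2r}\int_{|r-1|}^{r+1}{\rm d}s\;sF(s)\ .
\label{radial}
\end{equation}
Following Refs.~\cite{Ziff1991,Majumdar2006}, we multiply by the radius. To handle the center, we use the odd function $y_n(x)=x\,q_n(|x|)$, whose integral over $[r-1,1-r]$ vanishes when $r<1$. For $|x|\leq R$, we get:
\begin{equation}
y_0=x\ ,\qquad y_{n+1}=\mathcal Ky_n\ ,\qquad \mathcal Ky(x)=\frac12\int_{x-1}^{x+1}{\rm d}s\;y(s)\ .
\label{oned}
\end{equation}
This describes a one-dimensional walk with steps uniform in $[-1,1]$, killed outside $[-R,R]$. Its survival probability decays exponentially with $n$, uniformly in the starting point. Consequently, for $|z|\leq1$, the generating function $Y(x)=\sum_nz^ny_n(x)$ is the unique bounded solution of:
\begin{equation}
Y=x+z\,\mathcal KY\quad\textrm{for }|x|\leq R\ ,\qquad Y=0\quad\textrm{for }|x|>R\ .
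\label{integral}
\end{equation}
It is continuous on $[-R,R]$ and, except at finitely many points, it satisfies:
\begin{equation}
Y'(x)=1+\frac z2\left[Y(x+1)-Y(x-1)\right]\ .
\label{delay}
\end{equation}

To solve this equation, we set $m=\lfloor2R\rfloor$, $\alpha=R-m/2$, and $\beta=1/2-\alpha$. We tile $[-R,R]$ with $2m+1$ cells, centered at $-m/2,-(m-1)/2,\dots,m/2$, with alternating half-widths $\alpha,\beta,\alpha,\dots,\alpha$. This defines two families, of $M=m+1$ and $M=m$ cells respectively. A unit translation sends a cell either onto the next cell of the same family, or out of the interval. Equation~(\ref{delay}) therefore closes within each family. Denoting the centers in a family by $x_j=j-(M+1)/2$, with $1\leq j\leq M$, it becomes:
\begin{equation}
\frac{\rm d}{{\rm d}s}Y(x_j+s)=1+z\sum_{k=1}^MJ_{jk}\,Y(x_k+s)\ ,
\end{equation}
where the only nonzero entries of $J$ are $J_{j,j\pm1}=\pm1/2$. The eigenvectors of $J$ have components $i^j\sin(j\theta_p)$ and eigenvalues $i\cos\theta_p$, with $\theta_p=p\pi/(M+1)$ and $1\leq p\leq M$. Exponentiating $J$, we find in every cell:
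\begin{eqnarray}
Y(x_j+s)&=&\sum_{k=1}^M\left[E_{jk}(zs)\,Y(x_k)+\int_0^s{\rm d}s'\,E_{jk}(zs')\right],
\label{solution}\\
E_{jk}(s)&=&\frac2{M+1}\sum_{p=1}^M\sin(j\theta_p)\sin(k\theta_p)\cos\left[s\cos\theta_p+(j-k)\frac\pi2\right].
\label{propagator}
\end{eqnarray}
Since $Y$ is odd, only $m$ constants remain, namely $Y(1/2),Y(1),\dots,Y(m/2)$. Continuity at the $m$ junctions with $x>0$ gives $m$ linear equations for them.

These equations determine the constants uniquely. Indeed, any solution defines an odd continuous function on $[-R,R]$ obeying Eq.~(\ref{delay}). On that interval, $Y-x-z\mathcal KY$ is then continuous with zero derivative, hence constant, and it vanishes because it is odd. We recover Eq.~(\ref{integral}), whose solution is unique. Equations~(\ref{solution}) and~(\ref{propagator}) thus express $Y$ through finitely many elementary functions, for every radius. Its Taylor coefficients in $z$ give $r\,q_n(r)$, and its value at $z=1$ gives $r\,Q(r)$.

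Let us write out the two cases needed below, with the notation ${\rm cas}\,s=\cos s+\sin s$. For $1\leq R<3/2$, the solution in the successive cells is:
\begin{eqnarray}
Y(s)&=&\sqrt2\,D\sin(zs/\sqrt2)\ ,\nonumber\\
Y(1/2+s)&=&-2/z+C\,{\rm cas}(zs/2)\ ,\label{mtwo}\\
Y(1+s)&=&s-1/z+D\cos(zs/\sqrt2)\ .\nonumber
\end{eqnarray}
Matching at $x=\alpha$ and $x=1-\alpha$, and eliminating $C$, one obtains at the center:
\begin{equation}
\sum_{n\geq0}z^nq_n(0)=zD=\frac{2\chi-1+z\alpha}{\cos(z\alpha/\sqrt2)-\sqrt2\,\chi\sin(z\alpha/\sqrt2)}\ ,\qquad \chi=\tan\left(\frac\pi4+\frac{z\beta}2\right).
\label{center}
\end{equation}
As a check, this expands as $1+z+R^2z^2/4+\dots$, in agreement with Eq.~(\ref{radial}). For $3/2\leq R<2$ and $z=1$, the first and third lines of Eq.~(\ref{mtwo}) keep their form, while:
\begin{equation}
Y(1/2+s)=2-2\sum_\pm C_\pm\omega_\pm\,{\rm cas}(-\omega_\pm s)\ ,\qquad Y(3/2+s)=-4+\sum_\pm C_\pm\,{\rm cas}(\omega_\pm s)\ ,
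\label{mthree}
\end{equation}
with $\omega_\pm=(-1\pm\sqrt5)/4$. The constants $D$ and $C_\pm$ follow from continuity at $x=\beta$ and $x=1\pm\beta$.

At higher temperatures, only the first few $q_n$ enter Eq.~(\ref{ns}), and it is quicker to iterate Eq.~(\ref{oned}). For $R\geq2$ and $0\leq\eta=r+1-R\leq1$, this yields:
\begin{equation}
1-q_1=\frac{\eta(2R+\eta)}{4r}\ ,\qquad q_1-q_2=\frac{3R+1}{24r}\ ,\qquad q_2-q_3=\frac{4R(4-\eta^3)+5-\eta^4}{192r}\ .
\label{first}
\end{equation}

We now show that every $q_n$ is a nonincreasing function of $r$ when $R>1$, so that the mobile layer is well defined. This requires an argument, because $\mathcal M$ does not preserve monotonicity in general. If $F$ is the indicator of a centered ball of radius $b$, then $\mathcal MF=[b^2-(r-1)^2]/(4r)$ for $|r-1|\leq b\leq r+1$, and $\mathcal MF$ equals $0$ or $1$ otherwise. The derivative of that expression has the sign of $1-b^2-r^2$. Taking $b=R$ proves the claim for $q_1$, and it is obvious for $q_0$. Assuming it for $q_{n-1}$ and $q_n$, we distinguish three ranges.

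(i) For $r\geq1$, the above derivative is nonpositive for all $b$. As $q_n$ is a positive superposition of indicators of balls, $q_{n+1}$ is nonincreasing there.

(ii) For $r\leq R-1$, the first bond cannot exit, so that $q_{n+1}=\mathcal M^2q_{n-1}$. The operator $\mathcal M^2$ is the convolution with the two-bond density, which equals $1/(8\pi s)$ at distances $s<2$ and vanishes beyond. Both this density and $q_{n-1}$ are positive superpositions of indicators of balls. The claim follows, since the overlap of two balls cannot grow as their centers separate.

(iii) For $R-1\leq r\leq1$, Eq.~(\ref{radial}) gives:
\begin{equation}
2r^2q_{n+1}'(r)=r\,y_n(1-r)-\int_{1-r}^R{\rm d}s\;y_n(s)\ .
\end{equation}
On $[0,1]$, one has $y_n'(s)=[y_{n-1}(1+s)+y_{n-1}(1-s)]/2\geq0$. The part of the integral over $[1-r,1]$ is thus already at least $r\,y_n(1-r)$, and $q'_{n+1}\leq0$.

The three ranges cover $[0,R]$, where $q_{n+1}$ is continuous, which completes the induction. The glassy region is therefore a concentric core. The mobile-layer thickness $h_{\rm m}$, when it lies strictly between $0$ and $R$, and the effective transition temperature are given by:
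\begin{equation}
T=T_{\rm loc}(r=R-h_{\rm m})\ ,\qquad \mathcal T_{\rm g}(R)=T_{\rm loc}(r=2^{-1/3}R)\ .
\label{main}
\end{equation}
Together with Eqs.~(\ref{tloc}),~(\ref{solution}) and~(\ref{propagator}), these are the exact counterparts of the two main formulas of Ref.~\cite{Arutkin2017}.

Next, we examine the surface $r=R$, where the Brownian cooperativity is zero. Let $W_n$ be the uniform walk started from $0$. By Eq.~(\ref{oned}), $R\,q_n(R)$ is the average of $R-W_n$ restricted to the paths with $0\leq W_1,\dots,W_n\leq2R$. If $n\leq2R$, the upper constraint is automatically satisfied. We can then use Spitzer's identity~\cite{Spitzer1956,Feller1971}, in which a semicolon denotes restriction to an event:
\begin{equation}
\sum_{n\geq0}z^n\left\langle{\rm e}^{-sW_n};W_1,\dots,W_n>0\right\rangle=\exp\left[\sum_{k\geq1}\frac{z^k}k\left\langle{\rm e}^{-sW_k};W_k>0\right\rangle\right].
\end{equation}
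At $s=0$, the right-hand side is $(1-z)^{-1/2}$, with coefficients $p_n=\binom{2n}n4^{-n}$. Its first derivative in $s$ gives the restricted average of $W_n$. Therefore:
\begin{equation}
q_n(R)=p_n-\frac1R\sum_{k=1}^n\frac{w_k}k\,p_{n-k}\ ,\qquad w_k=\langle W_k;W_k>0\rangle=\sum_{0\leq j<k/2}(-1)^j\binom kj\frac{(k-2j)^{k+1}}{2^k(k+1)!}\ .
\end{equation}
The last expression results from applying $\mathcal K$ $k$ times to $\max(x,0)$. We introduce $\sigma(N)=\int_0^N{\rm d}t\,p_{\lfloor t\rfloor}$, extended by zero to $N<0$. It equals $2Np_N$ at nonnegative integers and is linear in between. Inserting $q_n(R)$ in Eq.~(\ref{ns}), we find that the surface vitrifies at the temperature $T_{\rm s}(R)$ for which:
\begin{equation}
R=\frac1{\sigma(N^*)-N_{\rm g}}\sum_{k\geq1}\frac{w_k}k\,\sigma(N^*-k)\ .
\label{surface}
\end{equation}
This relation is exact whenever $N^*\leq\lfloor2R\rfloor+1$, and Eq.~(\ref{solution}) covers the remaining cases. By monotonicity, the entire particle is glassy below $T_{\rm s}(R)$. As $R$ diverges, $T_{\rm s}(R)$ tends to:
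\begin{equation}
T_{\rm s}^\infty=T_{\rm V}+\frac{T_{\rm c}-T_{\rm V}}{\sigma^{-1}(N_{\rm g})}>T_{\rm V}\ .
\label{tsinf}
\end{equation}

Finally, we derive the large-$R$ form of $Q$. Let $H\in[0,1]$ be the first positive value of $W_n$. Since $H$ is bounded and has a density, the renewal theorem applies with an exponential rate~\cite{Asmussen2003}: the overshoot of the walk above a distant level converges in total variation, exponentially in the distance, to a variable $U$ of density ${\rm Prob}(H>x)/\langle H\rangle$. The Wiener-Hopf factorization, $1-\sin(k)/k=|1-\langle{\rm e}^{ikH}\rangle|^2$~\cite{Feller1971}, implies:
\begin{equation}
\left|\langle{\rm e}^{ikU}\rangle\right|^2=\frac{1-\sin(k)/k}{k^2\langle H\rangle^2}\ .
\end{equation}
Expanding at small $k$ shows that $\langle H\rangle=1/\sqrt6$ and that $U$ has variance $1/20$. Its mean is the extrapolation length $c=0.29795\dots$ of Refs.~\cite{Ziff1991,Majumdar2006}. We denote its third cumulant by $\kappa$.

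Any polynomial $P(x)=Ax-x^3$ satisfies $P=x+\mathcal KP$. We choose $A$ such that $\langle P(R+U)\rangle=0$, that is:
\begin{equation}
A=(R+c)^2+\frac3{20}+\frac\kappa{R+c}\ .
\end{equation}
Let $B(\delta)$ be the mean value of $P$ at the first position beyond $R$ of an unrestricted walk started at $R-\delta$, with $B(\delta)=P(R-\delta)$ for $\delta<0$. Since $P=O(R^2)$ on $[R,R+1]$, our choice of $A$ ensures that $B(\delta)=O(R^2{\rm e}^{-\gamma\delta})$ for some $\gamma>0$. The function $P(x)-B(R-x)+B(R+x)$ obeys Eq.~(\ref{integral}) at $z=1$ inside the interval, and is $O(R^2{\rm e}^{-2\gamma R})$ within one step outside it. Its difference from $Y$ is an average of these exterior values, and obeys the same bound. It follows that $Q(uR)=A-u^2R^2$ for fixed $0<u<1$, up to terms exponentially small in $R$. The same holds for $u=0$, because $Q(0)=1+Y(1)$. At the surface, we use $P(R)-B(0)=-\langle H\rangle\langle P'(R+U)\rangle$ and get, with the same accuracy:
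\begin{equation}
Q(R)=\frac1{\sqrt6\,R}\left[2(R+c)^2-\frac\kappa{R+c}\right].
\label{qsurf}
\end{equation}
The surface cooperativity at $T_{\rm V}$ thus grows linearly with the radius.

\section{General confinement}
We first compare freely jointed and Brownian strings in an arbitrary sample $\Omega$ bounded by a free surface. Let $t_\Omega$ be the exit time of a Brownian path with variance $1/3$ per coordinate and unit time. The cooperativity used in Refs.~\cite{Salez2015,Arutkin2017,Arutkin2020} is $N_{\rm B}(\Omega)=\langle\min(N^*,t_\Omega)\rangle$.

As in the walk-on-spheres construction~\cite{Muller1956}, we define $\mathbf X_{n+1}$ as the point where the path first reaches a unit distance from $\mathbf X_n$. These points form a freely jointed string. By isotropy, the durations of the successive stages are independent of one another and of the string. Their Laplace transform is $\sqrt{6s}/\sinh\sqrt{6s}$, so they have mean $1$ and variance $2/5$. Let $\Theta(n)$ be the total duration of $n$ stages, interpolated linearly between integers, and let $\Omega^+$ be the set of points at a distance less than $1$ from $\Omega$. The path is outside $\Omega$ at time $\Theta(n_0)$, and inside $\Omega^+$ at all earlier times. Hence:
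\begin{equation}
t_\Omega\leq\Theta(n_0)\leq t_{\Omega^+}\ .
\label{embed}
\end{equation}
We now fix the string, set $n=\min(N^*,n_0)$, and average over the durations. By Jensen's inequality, the mean of $\min[N^*,\Theta(n_0)]$ is at most $n$. It is also at least the mean of $\min[n,\Theta(n)]$, which equals $n-\langle|\Theta(n)-n|\rangle/2\geq n-\sqrt{n/10}$. Averaging over the string, and using the concavity of the square root, we obtain at every point and temperature:
\begin{equation}
N_{\rm B}(\Omega)\leq N_{\rm s}^*\leq N_{\rm B}(\Omega^+)+\sqrt{N_{\rm s}^*/10}\ .
\label{sandwich}
\end{equation}
The first inequality shows that, at equal parameters, the Brownian theory gives lower bounds on the glassy volume and on $\mathcal T_{\rm g}$, whatever the shape. The second one bounds its error. In particular, the spherical formulas of Ref.~\cite{Arutkin2017} are recovered when $N^*\to\infty$ at fixed $r/R$ and $R/\sqrt{N^*}$.

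Equation~(\ref{embed}) also yields $N_{\rm s}^*\leq Q\leq\langle t_{\Omega^+}\rangle$. The last function solves $-\Delta v=6$ in $\Omega^+$, with zero boundary values. By Talenti's theorem~\cite{Talenti1976}, each of its superlevel sets has a volume no larger than that of the solution $R_+^2-r^2$ in the ball of radius $R_+$ having the volume of $\Omega^+$. Thus, at all temperatures above $T_{\rm V}$:
\begin{equation}
V_{\rm glass}\leq\frac{4\pi}3\left[\max(R_+^2-N_{\rm g},0)\right]^{3/2}.
\label{volume}
\end{equation}
No particle with $R_+\leq\sqrt{N_{\rm g}}$ ever contains glass. This extends the existence of a minimal size to all shapes.

Secondly, we drop the independence of the bonds. We only assume that they form a doubly infinite sequence of unit vectors, whose law is invariant under rotations and under shifts along the string, and that both halves of the string are almost surely unbounded. This covers stiff strings, as well as any stationary isotropic ensemble of self-avoiding strings, since hard-core exclusion forces unboundedness.

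Let $S(r)$ be the value of $Q$ on the surface of a sphere of radius $r$. It is nondecreasing, because a sphere contains any smaller one tangent to it from inside. By definition:
\begin{equation}
S(|\mathbf x|)=\sum_{n\geq0}{\rm Prob}\left(|\mathbf X_i|\leq|\mathbf X_0|\ \textrm{for }0\leq i\leq n\right),\qquad\mathbf X_0=\mathbf x\ .
\end{equation}
We adapt the classical duality between survival and records~\cite{Feller1971,Aurzada2018}, and integrate this identity over $|\mathbf x|\leq R$. In the $n$-th term, we take $\mathbf X_n$ as the integration variable, which is a translation at fixed bonds, and we shift the indices by $n$. This gives:
\begin{equation}
\int_{|\mathbf x|\leq R}{\rm d}\mathbf x\;S(|\mathbf x|)=\int_{|\mathbf x|\leq R}{\rm d}\mathbf x\;\langle\nu(\mathbf x)\rangle\ ,
\end{equation}
where $\nu(\mathbf x)$ is the number of indices $n\geq0$ such that $|\mathbf X_{-i}|\leq|\mathbf X_{-n}|\leq R$ for all $0\leq i\leq n$. In other words, $\nu$ counts the record distances from the center that the backward string sets before leaving the ball. The first record is $|\mathbf x|$, each record exceeds the previous one by at most $1$, and the string eventually leaves. Hence $\nu(\mathbf x)\geq R-|\mathbf x|$. The mean of $R-|\mathbf x|$ over the ball is $R/4$, so the monotonicity of $S$ implies:
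\begin{equation}
S(R)\geq R/4\ .
\label{records}
\end{equation}
For $R>4N_{\rm g}$, the surface of the sphere therefore vitrifies at a finite $N^*$. Moreover, each point of a ball of radius $2R$ lies on the surface of a ball of radius $R$ contained in it, and enlarging a sample can only increase $n_0$. We conclude that any sample which is a union of balls of a fixed radius larger than $8N_{\rm g}$ vitrifies entirely at some temperature above $T_{\rm V}$. This includes sufficiently large spheres, cylinders, and films.

\section{Discussion}
We return to freely jointed strings in a sphere. Dilating the sphere about the test molecule shows that $Q(uR)$ is nondecreasing in $R$ at fixed $u$. The condition $Q(uR)>N_{\rm g}$ thus defines three thresholds, $R_{\rm min}\leq R_{1/2}\leq R_{\rm s}$, for $u=0$, $2^{-1/3}$, and $1$. We assume $N_{\rm g}>2.38$, so that $R_{\rm min}>1$ by Eq.~(\ref{center}). Below $R_{\rm min}$, the particle stays liquid. Above $R_{\rm min}$, a glassy core appears on cooling. Above $R_{1/2}$, the core reaches half of the volume, so that $\mathcal T_{\rm g}$ exists. Above $R_{\rm s}$, it fills the particle at $T_{\rm s}(R)>T_{\rm V}$.

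At large $N_{\rm g}$, the asymptotic expressions for $Q$ give:
\begin{eqnarray}
R_{\rm min}&=&\sqrt{N_{\rm g}-3/20}-c+O(N_{\rm g}^{-1})\ ,\nonumber\\
R_{1/2}&=&\sqrt{N_{\rm g}/\epsilon}-c/\epsilon+O(N_{\rm g}^{-1/2})\ ,\qquad\epsilon=1-2^{-2/3}\ ,\\
R_{\rm s}&=&\sqrt{3/2}\,N_{\rm g}-2c+O(N_{\rm g}^{-1})\ .\nonumber
\end{eqnarray}
The leading term $\sqrt{N_{\rm g}}$ of the first line is the critical radius of Ref.~\cite{Arutkin2017}. The last line explains why complete vitrification was not seen there: $R_{\rm s}/R_{\rm min}$ diverges in the Brownian limit. Similarly, since $\sigma(N)\simeq2\sqrt{N/\pi}$, the temperature window $T_{\rm s}^\infty-T_{\rm V}\simeq4(T_{\rm g}^{\rm bulk}-T_{\rm V})/(\pi N_{\rm g})$ vanishes in that limit.

For polystyrene, Ref.~\cite{Arutkin2017} uses $T_{\rm g}^{\rm bulk}=371$~K, $T_{\rm c}=463$~K, $T_{\rm V}=322$~K, and $\lambda_{\rm V}=3.7$~nm. Then $N_{\rm g}\simeq2.878$ and $a\simeq6.41$~nm. The values in Table~\ref{table} follow by direct evaluation of the formulas above. Equation~(\ref{center}) at $z=1$ gives $R_{\rm min}\simeq1.315$. Equation~(\ref{mthree}) gives $Q(2^{-1/3}R)\simeq2.875$ at $R=1.960$ and $2.884$ at $R=1.965$, which brackets $R_{1/2}$. Equations~(\ref{first}) and~(\ref{main}) give $N^*(\mathcal T_{\rm g})=4$ at $R\simeq3.235$. Lastly, $\sigma(6)\simeq2.707$ and $\sigma(7)\simeq2.933$ lead to $\sigma^{-1}(N_{\rm g})\simeq6.76$. Only $R_{\rm s}\simeq2.90$ is taken from an asymptotic formula, namely Eq.~(\ref{qsurf}) without the $\kappa$ term. Already at $R=2$, that formula gives $2.156$, against $2.155$ from Eq.~(\ref{mthree}).

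\begin{table}[h]
\begin{tabular}{lcc}
\hline
 & Brownian strings~\cite{Arutkin2017} & Finite strings\\
\hline
Smallest radius with a glassy core, $R_{\rm min}$ & 10.9 nm & 8.4 nm\\
Smallest radius with a transition, $R_{1/2}$ & 17.9 nm & 12.6 nm\\
Smallest radius vitrifying entirely, $R_{\rm s}$ & none & 18.6 nm\\
$\mathcal T_{\rm g}$ at $R=20.7$ nm & 341 K & 357 K\\
Closing temperature of a flat mobile layer, $T_{\rm s}^\infty$ & none above $T_{\rm V}$ & 343 K\\
\hline
\end{tabular}
\caption{\textit{Predictions for polystyrene spheres, with the same parameters in both columns.}}
\label{table}
\end{table}

The corrections are large. At $R\simeq21$~nm, the Brownian theory doubles the reduction of the transition temperature. For large particles, complete vitrification occupies more than $40\%$ of the range between $T_{\rm V}$ and $T_{\rm g}^{\rm bulk}$. Furthermore, since $2<N_{\rm g}<3$, a molecule vitrifies exactly at $T_{\rm g}^{\rm bulk}$ if and only if its depth is at least two bonds. For $R\geq2$, $h_{\rm m}$ therefore tends to $2a$ as $T_{\rm g}^{\rm bulk}$ is approached from below, whereas the Brownian thickness tends to $R$.

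Three remarks are in order. First, $\lambda_{\rm V}$ and $T_{\rm V}$ were fitted to film data with the Brownian theory~\cite{Salez2015}, and should be refitted before any comparison with experiments. A larger $\lambda_{\rm V}$ could absorb much of the change in $\mathcal T_{\rm g}(R)$. It could not remove $R_{\rm s}$, nor change $T_{\rm s}^\infty$.

Secondly, Eq.~(\ref{tsinf}) does not rely on a fixed bond length. By Sparre Andersen's theorem~\cite{Sparre1954}, a walk with independent steps drawn from any symmetric continuous law stays positive for $n$ steps with probability $p_n$. All ideal strings therefore share the same $T_{\rm s}^\infty$ at a flat surface. Correlations between bonds may shift this temperature, but Eq.~(\ref{records}) shows that it remains above $T_{\rm V}$. We have not computed its value for self-avoiding strings.

Thirdly, a surface transition temperature also appears in the layer model of Forrest and Mattsson~\cite{Forrest2000}, and in the theory of Stevenson and Wolynes~\cite{Stevenson2008}. Here, it follows from string truncation alone. Paeng \textit{et al.}~\cite{Paeng2011} measured a mobile layer of finite thickness, $7$~nm, at $T_{\rm g}^{\rm bulk}$. It thins on cooling and is still detected $25$~K lower. This is compatible with a closing $28$~K below $T_{\rm g}^{\rm bulk}$, without establishing it. The surface relaxation reported below $T_{\rm V}$~\cite{Fakhraai2008} lies outside the model, with or without the Brownian limit.

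To conclude, the cooperative-string model can be solved in a sphere at the short string lengths implied by its own parameters. The solution contains the earlier theory as a limit and confirms the existence of a minimal radius. It also adds a prediction that experiments could test: in sufficiently large particles, the mobile layer closes along the line given by Eq.~(\ref{surface}), whose large-radius limit is fixed by three bulk temperatures.

\end{document}
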